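\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\SRP}{\ensuremath{\mathsf{SRP}}}
\newcommand{\SCSRP}{\ensuremath{\infty\text{-}\mathsf{SC}\text{-}\mathsf{SRP}}}
\newcommand{\CH}{\ensuremath{\mathsf{CH}}}
\newcommand{\DSR}{\mathsf{DSR}}
\newcommand{\OSR}{\mathsf{OSR}}
\newcommand{\NS}{\mathsf{NS}_{\omega_1}}
\newcommand{\ZFCm}{\mathsf{ZFC}^-}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rest}{{\restriction}}
\newcommand{\seq}[2]{\langle #1\mid #2\rangle}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bN}{\bar N}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The subcomplete fragment of \SRP, weak diamond, and diagonal reflection}
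\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E50, 03E57}
\keywords{Strong reflection principle, subcomplete forcing, diagonal reflection, weak diamond}

\begin{abstract}
Fuchs and Sakai proved that the subcomplete fragment of \SRP, in the presence of \CH, yields strongly exact diagonal reflection at $\omega_2$, and in particular Larson's principle $\OSR_{\omega_2}$. Their proof passes through failures of square, the existence of sharps, and Woodin's theorem on $\boldsymbol{\delta}^1_2$. We give an elementary proof, in which a weak diamond argument takes the place of all three. It uses the fragment only at $\omega_2$. The same proof shows that under $\diamondsuit$ the fragment yields strongly exact diagonal reflection at every regular cardinal above $\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}

Larson \cite{Larson} showed that the diagonal reflection principle $\OSR_{\omega_2}$ is a consequence of Martin's Maximum which the strong reflection principle \SRP{} fails to capture. Fuchs \cite{Fragments} isolated the subcomplete fragment \SCSRP{} of \SRP, which, unlike \SRP, is compatible with \CH. Recently, Fuchs and Sakai \cite[Thm.~3.7]{FS} proved that \SCSRP{} and \CH{} together imply strongly exact $\DSR(\omega_1,S^{\omega_2}_\omega)$, and therefore strongly exact $\OSR_{\omega_2}$.

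Their proof has two parts. The first is combinatorial, and obtains diagonal reflection from $\omega_2$ stationary subsets of $\omega_1$ with pairwise nonstationary intersections. The second shows that such sets exist, that is, that $\NS$ is not $\omega_2$-saturated, and it rests on deep results. Reflection at larger cardinals refutes square principles, this gives $\mathcal P(\omega_1)^\#$ by inner model theory \cite{Schimmerling}, and then saturation would contradict \CH{} by Woodin \cite[Thm.~3.17]{Woodin}.

In this article, we show that there is no need to decide whether $\NS$ is saturated. The first part only requires a way for each countable model $M$ to select an ordinal in $M$, so that the choice respects isomorphisms, and so that along any continuous chain each available ordinal is selected stationarily often. If $\NS$ is not saturated, an antichain provides such a selector, as in \cite{FS}. If $\NS$ is saturated, then \CH{} implies the weak diamond with $\omega$ colours. This also provides a selector, because an element of a countable model can be specified by a natural number.

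The result is Theorem \ref{thm:main}. It assumes only $\SCSRP(\omega_2)$ and \CH, and so it also removes the nonsaturation hypothesis from the local statement \cite[Cor.~3.6]{FS}. The auxiliary observation that the global fragment and \CH{} refute saturation \cite[Obs.~3.5]{FS} is bypassed; we do not reprove it. Since weak diamond provides selectors at all regular cardinals above $\omega_1$, we get Corollary \ref{cor:diamond} with no further work. It strengthens the other principal positive result of Fuchs and Sakai \cite[Thm.~3.15]{FS}, by replacing their enhanced forcing axiom with $\SCSRP(\lambda)$.

Several ingredients are due to others. Lemma \ref{lem:spread} and Theorem \ref{thm:selector} are an abstract form of the argument in \cite[Lemmas 3.2, 3.3 and Thm.~3.4]{FS}. The dichotomy between nonsaturation and weak diamond with more colours is Shelah's \cite{Shelah}, as is the method of projecting to a subalgebra of predictable sets. Lemma \ref{lem:colours} is the version we need, with a short direct proof whose first step adapts the argument of Devlin and Shelah \cite{DS}. What is new is the use of weak diamond to select ordinals.

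Both \cite{FS} and the present proof use a lemma on full models that goes back to Jensen and is usually proved by Barwise theory. In Section \ref{sec:full} we prove it by comparing ranks in a tree. Thus, beyond textbook material, we quote only Fuchs's combinatorial reformulation of the hypothesis \SCSRP.

\section{Reflection principles}

Throughout, $\lambda>\omega_1$ is a regular cardinal, and $S^\lambda_\omega$ is the set of ordinals below $\lambda$ of cofinality $\omega$. For a countable $M\prec H_\lambda$, we put $\delta_M=M\cap\omega_1$. If $\pi:M\to M'$ is an isomorphism between two such models, then $\delta_M=\delta_{M'}$, and $\pi$ is the identity on this ordinal.

\subsection{Diagonal and strongly exact reflection}

The following principles come from \cite{Larson}, \cite{Diagonal} and, in their strongly exact form, \cite{FS}.

\begin{defn}
Let $\mathcal S$ be a family of subsets of $\lambda$, and let $\rho<\lambda$ have uncountable cofinality. We call $\rho$ a \emph{strongly exact simultaneous reflection point} of $\mathcal S$ if $S\cap\rho$ is stationary in $\rho$ for all $S\in\mathcal S$, and every stationary subset of $\rho$ has stationary intersection with some member of $\mathcal S$.

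\emph{Strongly exact $\DSR(\omega_1,S^\lambda_\omega)$} asserts that for each matrix $\seq{S_{\alpha,i}}{\alpha<\lambda,\ i<\omega_1}$ of stationary subsets of $S^\lambda_\omega$, there are $\rho<\lambda$ and $R\subseteq\rho$ such that $\rho$ is a strongly exact simultaneous reflection point of $\{S_{\alpha,i}\mid\alpha\in R,\ i<\omega_1\}$ and $R$ contains a club in $\rho$.

\emph{Strongly exact $\OSR_{\omega_2}$} asserts that for each sequence $\seq{S_\alpha}{\alpha<\omega_2}$ of stationary subsets of $S^{\omega_2}_\omega$, some $\rho<\omega_2$ is a strongly exact simultaneous reflection point of $\{S_\alpha\mid\alpha<\rho\}$.
\end{defn}

Matrices with shorter rows are covered by repeating entries. For $\lambda=\omega_2$, the first principle implies the second: let row $\alpha$ enumerate $\{S_\beta\mid\beta\le\alpha\}$.

\subsection{The subcomplete fragment of the strong reflection principle}

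A \emph{chain through} $X\subseteq[H_\lambda]^\omega$ is an increasing continuous sequence $\seq{M_\xi}{\xi<\omega_1}$ of members of $X$ with $M_\xi\in M_{\xi+1}$ for all $\xi$. If the $M_\xi$ are elementary in $H_\lambda$, then their union is an elementary submodel including $\omega_1$, and $\delta_{M_\xi}=\xi$ for club many $\xi$.

The principle $\SCSRP(\lambda)$ of \cite{Fragments} provides a chain through each stationary $X\subseteq[H_\lambda]^\omega$ for which the natural forcing to add one is $\infty$-subcomplete. The principle \SCSRP{} is its assertion for all $\lambda$. We shall work with an equivalent formulation that does not mention forcing. Write $L^A_\tau$ for the structure $\langle L_\tau[A],\in,A\cap L_\tau[A]\rangle$.

\begin{defn}[Jensen \cite{Jensen}]
A countable $M\prec L_\tau^A$ is \emph{full} if, for its transitive collapse $\bN$ (taken with its predicate), there is $\gamma>0$ such that $L_\gamma(\bN)\models\ZFCm$ and every function in $L_\gamma(\bN)$ from an element of $\bN$ into $\bN$ has its range in $\bN$.
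\end{defn}

\begin{defn}[Fuchs \cite{Fragments}]\label{def:spread}
A set $X\subseteq[H_\lambda]^\omega$ is \emph{spread out} if the following holds for all sufficiently large cardinals $\theta$. Suppose that $H_\theta\subseteq N=L^A_\tau\models\ZFCm$ with $\theta<\tau$, that $M\prec N$ is countable and full, and that $X,\theta,a\in M$. Then there is an elementary $\pi:M\to N$ with $\pi(a)=a$ and $\pi[M]\cap H_\lambda\in X$.
\end{defn}

The further requirement $\bigcup X=H_\lambda$ made in \cite{Fragments} is automatic, since there are full models as above containing any given $a\in H_\lambda$.

\begin{fact}[{Fuchs \cite[Thm.~2.24]{Fragments}}]\label{fact:SRP}
$\SCSRP(\lambda)$ holds if and only if there is a chain through every spread out subset of $[H_\lambda]^\omega$.
\end{fact}

The next lemma is the heart of Jensen's proof that shooting a closed copy of $\omega_1$ through a stationary subset of $S^\lambda_\omega$ is subcomplete; see \cite{Jensen} and \cite[Lemma 3.5]{Fragments}. A proof is given in Section \ref{sec:full}.

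\begin{lem}\label{lem:move}
Suppose that $\lambda>2^\omega$ and $H_{\lambda^+}\subseteq N=L^A_\tau\models\ZFCm$. Let $M\prec N$ be countable and full, with $\lambda,a\in M$, and let $S\subseteq S^\lambda_\omega$ be stationary. Then there is an elementary $\pi:M\to N$ which fixes $\lambda$ and $a$ and satisfies $\sup(\pi[M]\cap\lambda)\in S$.
\end{lem}

\section{Diagonal reflection from selectors}

The proof is organized around the following notion.

\begin{defn}
A \emph{selector on $\lambda$} is a function $\phi$, defined on a club $Z\subseteq[H_\lambda]^\omega$ of elementary submodels of $H_\lambda$, such that $\phi(M)\in M\cap\lambda$ for all $M\in Z$, and:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $M,M'\in Z$, $\phi(M)=\alpha\neq0$, and some isomorphism from $M$ onto $M'$ fixes $\alpha$, then $\phi(M')=\alpha$.
\item\label{S2} If $\seq{M_\xi}{\xi<\omega_1}$ is a chain through $Z$ and $\alpha\in\lambda\cap\bigcup_\xi M_\xi$, then $\phi(M_\xi)=\alpha$ for stationarily many $\xi$.
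\end{enumerate}
\end{defn}

\begin{lem}\label{lem:spread}
Let $\lambda>2^\omega$, let $\phi$ be a selector on $\lambda$ with domain $Z$, and let $\seq{S_\alpha}{\alpha<\lambda}$ be a sequence of stationary subsets of $S^\lambda_\omega$. Then the set
\[X=\{M\in Z\mid\sup(M\cap\lambda)\in S_{\phi(M)}\}\]
is spread out.
\end{lem}

\begin{proof}
Let $\theta,N,M,a$ be as in Definition \ref{def:spread}. Since $X\in M\cap H_\theta\prec H_\theta$, the model $M$ contains $\lambda$, as well as some selector and some sequence of stationary sets from which $X$ is defined as above. So we may assume that $Z\in M$.

Consider the elementary maps $\pi:M\to N$ that fix $a$, $\lambda$ and $Z$. For each of them, $\pi[M]$ is full, and $\pi[M]\cap H_\lambda\in Z$ because $Z\in\pi[M]$ is club. Choose such a $\pi$, if possible one for which $\alpha=\phi(\pi[M]\cap H_\lambda)$ is not $0$. By Lemma \ref{lem:move}, there is an elementary $\pi':\pi[M]\to N$ that fixes $a,\lambda,Z,\alpha$ and whose range $M'$ satisfies $\sup(M'\cap\lambda)\in S_\alpha$. Now $\phi(M'\cap H_\lambda)=\alpha$. This follows from \ref{S1} if $\alpha\ne0$, and from the choice of $\pi$ if $\alpha=0$. Hence $M'\cap H_\lambda\in X$, and $\pi'\circ\pi$ is as required.
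\end{proof}

\begin{thm}\label{thm:selector}
Suppose that $\lambda>2^\omega$ carries a selector and that $\SCSRP(\lambda)$ holds. Then strongly exact $\DSR(\omega_1,S^\lambda_\omega)$ holds.
\end{thm}

\begin{proof}
Let $\phi$ be a selector. Given a matrix $\seq{S_{\alpha,i}}{\alpha<\lambda,\ i<\omega_1}$, arrange it in a $\lambda$-sequence by setting $S_{\omega_1\cdot\alpha+i}=S_{\alpha,i}$. By Lemma \ref{lem:spread} and Fact \ref{fact:SRP}, there is a chain $\seq{M_\xi}{\xi<\omega_1}$ through the domain of $\phi$ such that
\[\rho_\xi:=\sup(M_\xi\cap\lambda)\in S_{\phi(M_\xi)}\qquad\text{for all }\xi<\omega_1.\]
Let $R=\lambda\cap\bigcup_\xi M_\xi$ and $\rho=\sup R$. As $\rho_\xi\in M_{\xi+1}$, the map $\xi\mapsto\rho_\xi$ is the increasing enumeration of a club in $\rho$ contained in $R$. By elementarity, and because $\omega_1\subseteq R$, we have $\{S_\beta\mid\beta\in R\}=\{S_{\alpha,i}\mid\alpha\in R,\ i<\omega_1\}$.

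If $\beta\in R$, then by \ref{S2}, $\rho_\xi\in S_\beta$ for stationarily many $\xi$. So $S_\beta\cap\rho$ is stationary in $\rho$. Now let $U\subseteq\rho$ be stationary. Stationarily many limit ordinals $\xi$ satisfy $\rho_\xi\in U$, and for each of them $\phi(M_\xi)\in M_\eta$ for some $\eta<\xi$. By Fodor's lemma and the countability of $M_\eta$, the value $\phi(M_\xi)$ is a fixed $\beta\in R$ for stationarily many of these $\xi$. Then $U\cap S_\beta$ is stationary in $\rho$.
\end{proof}

One source of selectors is the weak diamond with $\omega$ colours, which it is convenient to state for binary relations. For $w\subseteq\omega_1\times\omega_1$ and $\xi<\omega_1$, let $w\rest\xi$ be the structure $\langle\xi,w\cap(\xi\times\xi)\rangle$.

\begin{defn}
$\Phi_\omega$ is the following statement. For every $F:H_{\omega_1}\to\omega$ there is $g:\omega_1\to\omega$ such that for every $w\subseteq\omega_1\times\omega_1$, the set $\{\xi<\omega_1\mid F(w\rest\xi)=g(\xi)\}$ is stationary.
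\end{defn}

\begin{lem}\label{lem:sources}
There is a selector on $\lambda$ if either
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\NS$ is not $\lambda$-saturated, or
\item $\Phi_\omega$ holds.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\vec T=\seq{T_\alpha}{\alpha<\lambda}$ be stationary subsets of $\omega_1$ with pairwise nonstationary intersections, and let $M\prec\langle H_\lambda,\in,\vec T\rangle$ be countable. Since $\delta_M$ lies in every club of $\omega_1$ that belongs to $M$, at most one $\alpha\in M\cap\lambda$ has $\delta_M\in T_\alpha$. Let $\phi(M)$ be this $\alpha$, or $0$ if there is none. Then \ref{S1} holds because isomorphic models have the same $\delta_M$. For \ref{S2}, note that $\phi(M_\xi)=\alpha$ whenever $\alpha\in M_\xi$ and $\delta_{M_\xi}=\xi\in T_\alpha$.

(b) Fix surjections $e_\eta:\omega\to\eta$ for $0<\eta<\omega_1$. If $x$ is a well-ordering of a countable ordinal $\xi>0$, let $F(x)$ be the least $n$ such that $e_{\otp(x)}(n)$ is the rank of the point $0$ in $x$. Let $F$ be $0$ elsewhere, and let $g$ be given by $\Phi_\omega$. For countable $M\prec H_\lambda$, let $\phi(M)$ be the unique $\alpha\in M\cap\lambda$ with
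\[\otp(M\cap\alpha)=e_{\otp(M\cap\lambda)}\bigl(g(\delta_M)\bigr).\]
Every isomorphism from $M$ onto $M'$ sends $\phi(M)$ to $\phi(M')$, so \ref{S1} holds.

For \ref{S2}, choose a bijection $k:\omega_1\to\lambda\cap\bigcup_\xi M_\xi$ with $k(0)=\alpha$, and let $w=\{\langle i,j\rangle\mid k(i)<k(j)\}$. For club many $\xi$ we have $k[\xi]=M_\xi\cap\lambda$ and $\delta_{M_\xi}=\xi$. Stationarily many of these $\xi$ satisfy $F(w\rest\xi)=g(\xi)$, and then $\phi(M_\xi)=\alpha$.
\end{proof}

\subsection{Under \CH}

We now show that \CH{} puts us in one of the two cases of Lemma \ref{lem:sources} for $\lambda=\omega_2$. The idea is that the sets a colouring can describe lie in a complete subalgebra of $\mathcal P(\omega_1)/\NS$ which is so small that some $\omega$ disjoint sets cannot be told apart by it.

\begin{lem}[{cf.~Shelah \cite{Shelah}}]\label{lem:colours}
If \CH{} holds and $\NS$ is $\omega_2$-saturated, then $\Phi_\omega$ holds.
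\end{lem}

\begin{proof}
By saturation, $\B=\mathcal P(\omega_1)/\NS$ is a complete Boolean algebra, and the supremum of any family is given by the diagonal union of at most $\omega_1$ of its members.

For $p\in H_{\omega_2}$, call $A\subseteq\omega_1$ \emph{$p$-invariant} if there is a \emph{witness} $q\in H_{\omega_2}$ such that, for every countable $M\prec H_{\omega_2}$ with $p,q,A\in M$ and every elementary $\pi:M\to H_{\omega_2}$ with $\pi(p)=p$,
\[\delta_M\in A\iff\delta_M\in\pi(A).\]
Nonstationary sets are $p$-invariant, as both sides are then false. The $p$-invariant sets are closed under complements, finite unions and diagonal unions. For the last two, take as witness the sequence of the given sets together with their witnesses, and recall that $\pi$ fixes each $i<\delta_M$. Thus $p$-invariance depends only on the class of a set in $\B$, and the classes of $p$-invariant sets form a complete subalgebra $\C_p$ of $\B$.

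\medskip
\noindent(1) \emph{$\C_p\neq\B$ for every $p$.}

\begin{proof}[Proof of \textup{(1)}]
Suppose that every $A\subseteq\omega_1$ has a witness $q_A$. Let $\mathfrak A$ be the expansion of $\langle H_{\omega_2},\in\rangle$ by a well-ordering, the constant $p$, and the map $A\mapsto q_A$. Let $\pi:M\to M'$ be an isomorphism between countable elementary substructures of $\mathfrak A$, and let $\delta=\delta_M$. Put
\[M[\delta]=\{f(\delta)\mid f\in M\text{ is a function on }\omega_1\}.\]
By the Tarski--Vaught test, this is an elementary substructure of $\mathfrak A$, and it includes $M\cup\{\delta\}$. Define $M'[\delta]$ likewise. For a formula $\psi$ and functions $f_1,\dots,f_n\in M$ on $\omega_1$, the invariance of the set $\{\xi\mid\mathfrak A\models\psi(f_1(\xi),\dots,f_n(\xi))\}\in M$ gives
\[\mathfrak A\models\psi(f_1(\delta),\dots,f_n(\delta))\iff\mathfrak A\models\psi(\pi(f_1)(\delta),\dots,\pi(f_n)(\delta)).\]
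So $f(\delta)\mapsto\pi(f)(\delta)$ is an isomorphism from $M[\delta]$ onto $M'[\delta]$ extending $\pi$.

Repeat this step $\omega_1$ times, taking unions at limits. The outcome is an extension of $\pi$ to an isomorphism between models that include $\omega_1$. It fixes every countable ordinal, so $\pi(x)=x$ for every $x\subseteq\omega_1$ in $M$.

Now choose, for each $x\subseteq\omega_1$, a countable $M_x\prec\mathfrak A$ containing $x$. We have just shown that the structures $\langle M_x,x\rangle$ are pairwise nonisomorphic. Hence $2^{\omega_1}\le2^\omega$, contradicting \CH.
\end{proof}

Fix $F:H_{\omega_1}\to\omega$. By \CH, $F\in H_{\omega_2}$, and we let $\C=\C_F$. Call a nonzero $a\in\B$ \emph{thin} if every $y\le a$ has the form $c\wedge a$ with $c\in\C$.

\medskip
\noindent(2) \emph{There is a nonzero $b\in\B$ such that no $a\le b$ is thin.}

\begin{proof}[Proof of \textup{(2)}]
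Otherwise there is a maximal antichain of $\B$ consisting of thin elements. List representatives as $\vec A=\seq{A_i}{i<\omega_1}$, allowing repetitions, and let $p=\langle F,\vec A\rangle$. Then $\C\subseteq\C_p$, and each $A_i$ is $p$-invariant with witness $i$. By thinness, $a\wedge[A_i]\in\C_p$ for all $a\in\B$ and all $i$. Taking the supremum over $i$ gives $\C_p=\B$, contrary to (1).
\end{proof}

Fix such a $b$. For $a\in\B$, let $h(a)$ be the least element of $\C$ above $a$. Note that $h(a\wedge c)=h(a)\wedge c$ for $c\in\C$.

\medskip
\noindent(3) \emph{For each $a\le b$ there is $z\le a$ with $h(z)=h(a-z)=h(a)$.}

\begin{proof}[Proof of \textup{(3)}]
Let $E$ be a maximal family of pairwise disjoint nonzero elements $c\in\C$ for which there is $z_c\le a$ with $c\le h(z_c)\wedge h(a-z_c)$. Suppose that $a'=a-\bigvee E$ is nonzero. It is not thin, so some $y\le a'$ differs from $h(y)\wedge a'$. Then $h(y)\wedge h(a'-y)$ is nonzero and disjoint from $\bigvee E$, and $y$ shows that it could be added to $E$. This is impossible, so $h(a)\le\bigvee E$.

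Let $z=\bigvee_{c\in E}(z_c\wedge c)$. Below each $c\in E$, the element $z$ agrees with $z_c$, so $c\le h(z)\wedge h(a-z)$. Thus $h(a)\le h(z)\wedge h(a-z)$, which suffices.
\end{proof}

Applying (3) repeatedly, we obtain pairwise disjoint sets $B_n\subseteq\omega_1$ with $h([B_n])=h(b)$ for all $n<\omega$. Let $g:\omega_1\to\omega$ take the value $n$ on $B_n$.

Given $w\subseteq\omega_1\times\omega_1$, put $D_n=\{\xi\mid F(w\rest\xi)=n\}$. Each $D_n$ is $F$-invariant with witness $w$, because $\pi(w)\rest\delta_M=w\rest\delta_M$. The $D_n$ cover $\omega_1$, so for some $n$, the element $[D_n]\in\C$ meets $h(b)=h([B_n])$, and therefore meets $[B_n]$. On the stationary set $D_n\cap B_n$ we have $F(w\rest\xi)=n=g(\xi)$.
\end{proof}

We arrive at the theorem of Fuchs and Sakai, with a local hypothesis.

\begin{thm}\label{thm:main}
Assume \CH{} and $\SCSRP(\omega_2)$. Then strongly exact $\DSR(\omega_1,S^{\omega_2}_\omega)$ holds, and hence so does strongly exact $\OSR_{\omega_2}$.
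\end{thm}

\begin{proof}
By Lemma \ref{lem:colours}, either $\NS$ is not $\omega_2$-saturated or $\Phi_\omega$ holds. In both cases Lemma \ref{lem:sources} gives a selector on $\omega_2$. As $\omega_2>2^\omega$, Theorem \ref{thm:selector} applies.
\end{proof}

\subsection{Under $\diamondsuit$}

Here the dichotomy is not needed, and neither is the restriction to $\omega_2$.

\begin{cor}\label{cor:diamond}
Assume $\diamondsuit$, or just \CH{} and $\Phi_\omega$. Then for every regular $\lambda>\omega_1$, $\SCSRP(\lambda)$ implies strongly exact $\DSR(\omega_1,S^\lambda_\omega)$.
\end{cor}

\begin{proof}
The principle $\diamondsuit$ implies \CH. It also implies $\Phi_\omega$: if $\seq{d_\xi}{\xi<\omega_1}$ guesses subsets of $\omega_1\times\omega_1$, let $g(\xi)=F(\langle\xi,d_\xi\rangle)$. Now use Lemma \ref{lem:sources}(b) and Theorem \ref{thm:selector}.
\end{proof}

For the principle $\DSR(\omega_1,S^\lambda_\omega)$, this settles the $\diamondsuit$ case of the problem discussed at the end of \cite{FS}. The following case remains open.

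\begin{question}
Suppose that \SCSRP{} and \CH{} hold, but $\Phi_\omega$ fails. Must $\DSR(\omega_1,S^{\omega_3}_\omega)$ hold?
\end{question}

\section{Moving full models}\label{sec:full}

This section contains the proof of Lemma \ref{lem:move}. Let $\lambda$ and $N$ be as in its statement. We begin by moving a single ordinal upward.

\begin{lem}\label{lem:up}
Let $M\prec N$ be countable and full, with $\lambda,a\in M$, and let $\beta<\lambda$. Then some elementary $\pi:M\to N$ fixes $a$ and has an ordinal from the interval $(\beta,\lambda)$ in its range.
\end{lem}

\begin{proof}
Let $\sigma:\bN\to N$ invert the collapse of $M$, with $\sigma(\bar\lambda)=\lambda$ and $\sigma(\bar a)=a$, and let $Q=L_\gamma(\bN)$ witness fullness. If $x\in\bN$, then every subset of $x$ in $Q$, and every function from $x$ to $\bN$ in $Q$, belongs to $\bN$.

Let $K$ be $\bN$ or $N$. A \emph{$K$-node} is a pair $\langle t,s\rangle\in K$, where $t$ is a set of formulas in the variables $v_0,v_1,\dots$, coded as a subset of $\omega$, and $s$ is a finite sequence, such that the assignment $v_i\mapsto s(i)$ satisfies in $K$ each formula of $t$ whose free variables have index less than $|s|$. Its \emph{children} are the $K$-nodes of the form $\langle t,s^\frown\langle m\rangle\rangle$. Let $\bar T\in Q$ be the set of $\bN$-nodes, and let $T$ be the set of $N$-nodes. Then
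\begin{equation}\tag{1}
\sigma(\bar T\cap x)=T\cap\sigma(x)\qquad\text{for all }x\in\bN.
\end{equation}
To see this, let $x_\psi$ be the set of pairs in $x$ that meet the requirement on nodes as far as the single formula $\psi$ is concerned. The $\omega$-sequence of all $x_\psi$ lies in $\bN$ by fullness, and its intersection is $\bar T\cap x$. By elementarity, $\sigma(x_\psi)$ is the corresponding subset of $\sigma(x)$, and (1) follows.

Working in $Q$, define $r(p)=\sup\{r(p')+1\mid p'\text{ is a child of }p\}$ on the well-founded part of $\bar T$, and put $r(p)=\infty$ elsewhere. A node of rank $\infty$ has a child of rank $\infty$. For $p,q\in\bar T$, write $p\unlhd q$ if $r(p)\le r(q)$. This relation has two properties.
\begin{enumerate}[label=(\arabic*),start=2]
\item If $p\unlhd q$ and $p'$ is a child of $p$, then $q$ has a child $q'$ with $p'\unlhd q'$.
\item There is $\bar\nu<\bar\lambda$ such that whenever $\bar\nu<\eta<\bar\lambda$ and $\langle t,\langle\bar a,\eta\rangle\rangle\in\bar T$, we have $\langle t,\langle\bar a,\eta\rangle\rangle\unlhd\langle t,\langle\bar a,\eta'\rangle\rangle$ for unboundedly many $\eta'<\bar\lambda$.
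\end{enumerate}
The first is immediate from the definition of rank. For the second, fix $t$, and call $\eta<\bar\lambda$ exceptional if $\langle t,\langle\bar a,\eta\rangle\rangle$ is a node for which the conclusion of (3) fails. Looking at an exceptional $\eta$ whose node has least rank, we see that the exceptional ordinals are bounded in $\bar\lambda$. The function sending $t$ to the least bound belongs to $\bN$ by fullness. In $\bN$, $\bar\lambda$ is regular and greater than $2^\omega$, so one bound $\bar\nu$ serves for all $t$.

We transfer these properties to $N$. Put
\[N^*=\bigcup_{x\in\bN}\sigma(x),\qquad{\unlhd^*}=\bigcup_{x\in\bN}\sigma\bigl({\unlhd}\cap(x\times x)\bigr).\]
The relations in the second union cohere, and by (1), $\unlhd^*$ relates only $N$-nodes. Property (3) concerns only the restrictions of $\bar T$ and $\unlhd$ to a single set in $\bN$. So it holds for $T$ and $\unlhd^*$, with $a$, $\lambda$ and $\nu=\sigma(\bar\nu)$ in place of $\bar a$, $\bar\lambda$ and $\bar\nu$.

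Property (2) holds for $T$ and $\unlhd^*$ provided that $p'\in N^*$. Indeed, take $x\in\bN$ with $p,q,p'\in\sigma(x)$. Choosing least witnesses in the canonical well-ordering of $\bN$, we get from fullness a set $y\supseteq x$ in $\bN$ that contains a witness for every instance of (2) with nodes in $x$. This is a first order statement about $x$, $y$, $\bar T\cap y$ and ${\unlhd}\cap(y\times y)$, to which we apply $\sigma$.

Now enumerate $M$ as $\seq{m_i}{i<\omega}$, with $m_0=a$ and $m_1=\nu+1$. Let $t$ be the complete type of this sequence in $N$. Since $\mathcal P(\omega)\in M$, the nodes $p_n=\langle t,\seq{m_i}{i<n}\rangle$ all lie in $N^*$. By (3), there is $\eta'\in(\beta,\lambda)$ such that $p_2\unlhd^*q_2:=\langle t,\langle a,\eta'\rangle\rangle$. By (2), we can recursively choose a child $q_{n+1}$ of $q_n$ with $p_{n+1}\unlhd^*q_{n+1}$. The second coordinates of the $q_n$ form a sequence $\seq{m_i'}{i<\omega}$ of type $t$, with $m'_0=a$ and $m'_1=\eta'$. The map $\pi(m_i)=m'_i$ is as desired.
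\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:move}]
For a large regular $\chi$, choose $Y\prec H_\chi$ with $N,M,\lambda\in Y$ and $\beta:=Y\cap\lambda\in S$. Let $\seq{\beta_n}{n<\omega}$ be cofinal in $\beta$, and let $M=\{m_n\mid n<\omega\}$. Note that $M\subseteq Y$.

We construct elementary maps $\pi_n:M\to N$ in $Y$ and finite sets $u_n\subseteq M$, starting with the inclusion $\pi_0$ and $u_0=\{\lambda,a\}$. Given $\pi_n$ and $u_n$, apply Lemma \ref{lem:up} to the full model $\pi_n[M]$, with a tuple listing $\pi_n[u_n]$ as the parameter. Composing with $\pi_n$, we get an elementary $\pi_{n+1}:M\to N$ that agrees with $\pi_n$ on $u_n$ and sends some $\eta_n\in M$ into $(\beta_n,\lambda)$. By elementarity, we may take $\pi_{n+1}\in Y$. Let $u_{n+1}=u_n\cup\{m_n,\eta_n\}$.

The map $\pi=\bigcup_n\pi_n\rest u_n$ is an elementary embedding of $M$ into $N$ fixing $\lambda$ and $a$. Its range is contained in $Y$ and has an ordinal in each interval $(\beta_n,\lambda)$. Therefore $\sup(\pi[M]\cap\lambda)=\beta\in S$.
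\end{proof}

\end{document}
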